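# Short proofs of the Natarajan–Joy theorems on permute-and-add network codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Natarajan and Joy proved that a linear network code over a left ideal $M$ of a group algebra yields a permute-and-add code whose degree is the covering radius of $\operatorname{Ann}(M)$. We prove this from a single identity: the group's permutations, restricted to $M$, are the columns of a parity-check matrix of $\operatorname{Ann}(M)$. The proof uses no lemma, no second network code and no induction over the network. We also give a short proof of their existence criterion and remove its hypothesis that the characteristic does not divide the group order. This answers a question of theirs for all abelian groups.

## 1. Known results and what is new

In a permute-and-add network code, each node permutes its incoming vectors and adds the results. The *degree* bounds the number of permutations applied to one input in forming one output.

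Tang et al. [2] showed that, for a prime $n$ with primitive root 2, a scalar solution over $\mathbb F_{2^{n-1}}$ gives a circular-shift solution of degree $(n-1)/2$. Sun et al. [3] treated odd lengths on multicast networks. Natarajan and Joy [1] proved two results for arbitrary networks.

* **The main theorem** [1, Theorem 1; Section V-B over $\mathbb F_q$]. For any finite group $G$, any linear network code over a left ideal $M$ of $\mathbb F_q[G]$ yields a permute-and-add code whose degree is the covering radius of $\operatorname{Ann}(M)$.
* **The existence criterion** [1, Lemmas 2 and 8]. If $G$ is abelian and $\gcd(q,|G|)=1$, a network is solvable over $M$ if and only if it is scalar linearly solvable over each field in the decomposition of $M$.

They ask in [1, Section VI] what happens without coprimality, in particular for Reed–Muller ideals. The later work of Jin et al. [4] keeps the coprimality assumption. I know of no proofs of the two results simpler than those in [1].

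This paper contributes the following.

1. **A shorter proof of the main theorem**, for every finite group, finite field and left ideal (Section 3). The proof in [1] builds a second code by perturbing the coefficients. It then compares the two codes using Lemma 1 of [1], which is proved by induction along a topological order. Our proof examines only the map $m\mapsto km$. It is an equality, so it also shows that the bound is exact.
2. **A direct proof of the existence criterion** (Section 4). It avoids the passage through faithful modules and the change-of-ring lemmas of Connelly and Zeger [6].
3. **The criterion for every abelian group in every characteristic** (Section 5). The proof needs neither semisimplicity nor a Fourier transform.

The original proof of the main theorem is already elementary, and the gain in item 1 is one of economy. The idea of reducing coefficients modulo the annihilator is due to Natarajan and Joy. Describing a covering radius by the columns of a parity-check matrix is standard [8], and [1] uses this to compute an example.

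## 2. Definitions

We use the model of [1]. A *network* is a finite directed acyclic multigraph. Source $j$ has no incoming edges and sends its message $Z_j$ on every outgoing edge. Some of the other nodes demand messages.

Let $R$ be a ring with identity and $M$ a finite left $R$-module. In a *linear code over $M$*, messages and edge symbols lie in $M$. A non-source node $v$ computes

$$
X_e=\sum_{d\in \operatorname{In}(v)}k^{d,e}X_d,
\qquad
\widehat Z_{v,i}=\sum_{d\in \operatorname{In}(v)}k^{d,i}X_d
\tag{1}
$$

for each outgoing edge $e$ and each message $Z_i$ that it demands. The coefficients lie in $R$. The code is a *solution* if $\widehat Z_{v,i}=Z_i$ for all demands and all values of the messages. A *scalar* code over $R$ is a code over the module $R$. We write

$$
\operatorname{Ann}(M)=\{a\in R: aM=0\}.
$$

Now let $F$ be a finite field, $G$ a finite group, and $M$ a left ideal of $R=F[G]$. Identify $x=\sum_g x_g g$ with its coefficient vector in $F^G$. Since $(gx)_h=x_{g^{-1}h}$, left multiplication by $g$ is a coordinate permutation, which we call $P_g$.

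A code is *permute-and-add of degree $\delta$* if each of its encoding and decoding functions can be written as $\sum_d K_dX_d$, where each $K_d$ is an $F$-linear combination of at most $\delta$ of the $P_g$. Over $\mathbb F_2$ such a combination is a plain sum. The convention "at most $\delta$" is that of [1, Definition 1].

The *covering radius* of $\operatorname{Ann}(M)$ is

$$
\rho=\max_{k\in F[G]}\ \min_{a\in \operatorname{Ann}(M)}\operatorname{wt}(k-a),
$$

where $\operatorname{wt}$ is Hamming weight.

## 3. The main theorem

**Theorem 1.** *Let $F$ be any finite field, $G$ any finite group, and $M$ any left ideal of $F[G]$. Every linear code over $M$, on any network, is a permute-and-add code of degree $\rho$. No number smaller than $\rho$ has this property.*

**Proof.** For $k\in F[G]$, multiplication by $k$ on $M$ is the map

$$
H(k)=\sum_{g\in G}k_g\,P_g|_M .
$$

The map $H$ is linear with kernel $\operatorname{Ann}(M)$. So the least number of the $P_g|_M$ needed to express $H(k)$ is

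$$
\min\{\operatorname{wt}(c):H(c)=H(k)\}
=\min_{a\in\operatorname{Ann}(M)}\operatorname{wt}(k-a).
\tag{2}
$$

By definition, the maximum of (2) over $k$ is $\rho$. Each summand in (1) has the form $H(k)X_d$, so $\rho$ permutations per input suffice. A node with one input whose coefficient attains the maximum needs $\rho$. ∎

The proof only rewrites the functions (1). The edge symbols, the decoded values and the rate $\dim_F M/|G|$ are therefore those of the given code. In particular, the permute-and-add code is a solution if and only if the given code is.

The one remaining step cannot be avoided. For a node with one input, the theorem says precisely that every coset of $\operatorname{Ann}(M)$ contains a word of weight at most $\rho$.

## 4. The existence criterion

The criterion in [1] is stated in terms of a ring isomorphism

$$
F[G]\cong K_1\times\dots\times K_t,
$$

where the $K_j$ are fields and $M$ consists of the tuples supported on a set $T\subseteq\{1,\dots,t\}$.

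**Proposition 2** ([1, Lemmas 2 and 8]). *In this setting, a network has a solution over $M$ if and only if it has a scalar solution over $K_j$ for every $j\in T$.*

**Proof.** The operations in (1) are performed separately in each factor $K_j$. The components of the coefficients outside $T$ multiply only zeros. So a code over $M$ amounts to independently chosen scalar codes over the $K_j$, $j\in T$, run side by side. It decodes correctly if and only if each of them does. ∎

This is the Cartesian-product argument of Connelly and Zeger [5], applied directly to $M$ rather than to a quotient ring.

## 5. Removing the coprimality hypothesis

In Proposition 2, the fields $K_j$ with $j\in T$ are exactly the minimal nonzero ideals contained in $M$. Stated in those terms, the criterion holds for every abelian group.

**Theorem 3.** *Let $F$ be any finite field, $G$ any finite abelian group, and $M$ any ideal of $F[G]$. A network has a solution over $M$ if and only if, for every minimal nonzero ideal $S\subseteq M$, it has a scalar solution over the field with $|S|$ elements.*

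By Theorem 1, such a solution over $M$ is permute-and-add of degree $\rho$.

We use the polynomial description of network codes due to Koetter and Médard [7], which we first derive for any ring $R$ and module $M$. Let $\mathbf k$ be the list of all coefficients. Repeated substitution in (1) gives

$$
\widehat Z_{v,i}-Z_i=\sum_j E_{v,i,j}(\mathbf k)\,Z_j,
$$

where

$$
E_{v,i,j}(\mathbf k)=\Big(\sum_{(e_1,\dots,e_l)}k^{e_l,i}\,k^{e_{l-1},e_l}\cdots k^{e_1,e_2}\Big)-\delta_{ij}.
$$

The inner sum runs over the directed paths from source $j$ to $v$, and $\delta_{ij}$ is the Kronecker delta. These *error polynomials* have integer coefficients and depend only on the network. Setting all messages but one to zero shows that

$$
\mathbf k\text{ is a solution over }M
\iff
E(\mathbf k)M=0\text{ for every error polynomial }E.
\tag{3}
$$

In particular, the scalar solutions over a ring are the common zeros of the error polynomials in that ring. Thus (3) also proves [1, Theorem 3]: solvability over $M$ is equivalent to scalar solvability over $R/\operatorname{Ann}(M)$.

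**Proof of Theorem 3.** Put $R=F[G]$, and let $p$ be the characteristic of $F$. A minimal nonzero ideal $S$ equals $Rs$ for any nonzero $s\in S$. Since $R$ is commutative, the map $r\mapsto rs$ has kernel $\mathfrak m_S=\operatorname{Ann}(S)$. Minimality of $S$ makes $\mathfrak m_S$ maximal, so $R/\mathfrak m_S$ is the field with $|S|$ elements.

Suppose $\mathbf k$ is a solution over $M$. By (3), every $E(\mathbf k)$ annihilates every $S\subseteq M$. Hence $\mathbf k \bmod \mathfrak m_S$ is a scalar solution over $R/\mathfrak m_S$.

Conversely, choose a scalar solution modulo each of the distinct maximal ideals $\mathfrak m_S$ with $S\subseteq M$. The Chinese remainder theorem gives one list $\mathbf k$ over $R$ that reduces to all of them. Each error $\varepsilon=E(\mathbf k)$ then annihilates every minimal nonzero ideal in $M$.

Fix a power $Q$ of $p$ with $Q\ge\dim_F M$. The chain of ideals

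$$
M\supseteq\varepsilon M\supseteq\varepsilon^2M\supseteq\cdots
$$

is constant from step $Q$ on. So $\varepsilon$ maps the finite ideal $\varepsilon^QM$ onto itself, and is therefore injective on it. This ideal can then contain no minimal nonzero ideal, so $\varepsilon^QM=0$.

Now raise every entry of $\mathbf k$ to the $Q$-th power, and call the result $\mathbf k'$. The map $r\mapsto r^Q$ is a ring endomorphism of $R$, so

$$
E(\mathbf k')M=E(\mathbf k)^QM=0
$$

for every error polynomial $E$. By (3), $\mathbf k'$ is a solution over $M$. ∎

Killing nilpotent errors with a Frobenius power is the classical device used to construct coefficient fields in characteristic $p$. In network coding, Connelly and Zeger [5] showed that $\mathbb F_p[x]/(x^2)$ and $\mathbb F_p$ solve the same networks, which is an instance of the same phenomenon.

**Corollary 4.** *Let $F$ have characteristic $p$, let $G$ be a finite abelian $p$-group, and let $M$ be a nonzero ideal of $F[G]$. A network has a solution over $M$ if and only if it has a scalar solution over $F$. In that case it has a solution over $M$ of degree 1.*

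**Proof.** For $g\in G$ we have $(g-1)^{|G|}=g^{|G|}-1=0$. So $g$ maps to 1 in each field $F[G]/\mathfrak m_S$, and each of these fields is $F$. Since $M\ne0$, there is at least one such $S$, and Theorem 3 gives the equivalence. By (3), a scalar solution with coefficients in $F\subseteq F[G]$ is also a solution over $M$. Its coefficients have weight at most 1. ∎

Taking $F=\mathbb F_2$ and $G=(\mathbb Z/2)^m$ settles the specific question in [1, Section VI]. The nonzero Reed–Muller ideals solve exactly the networks that are scalar linearly solvable over $\mathbb F_2$.

The corollary also shows that the exactness in Theorem 1 concerns implementing a given code. A different solution of the same network may have smaller degree. For example, $M=F[G]$ has $\rho=|G|$, while in the setting of Corollary 4 degree 1 suffices.
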